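\documentclass[prd,nofootinbib,floatfix,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Hybrid Baryons in the Heavy-Quark Limit of QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice calculations suggest that hybrid baryons and hybrid mesons contain the same gluonic excitation. We show that for quarks of a common large mass $m$ this becomes an identity: for any number of colors $N\geq3$ there is a tower of hybrid baryons governed, through order $1/m$, by the hybrid meson Hamiltonian. With three colors the tower contains the $[\mathbf{70},1^+]$ seen on the lattice, an accompanying $[\mathbf{56},1^+]$, and negative parity multiplets, with fine structure fixed by that of the mesons.

We prove that the tower begins below every hybrid whose quarks have a symmetric spatial wavefunction, the structure usually assumed. At leading order in $1/N$ no hybrid baryon lies below it. For $N=3$ we do not exclude a deeper state, but we bound its energy.
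\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The gluonic field in a hadron can be excited, just as the motion of the quarks can. In the resulting hybrid hadrons the quarks carry a net color which the field neutralizes. A basic question is whether the excitation depends on the quarks that support it, since a meson and a baryon present different color sources.

The best evidence comes from lattice QCD. The lightest hybrid mesons have $J^{PC}=(0,1,2)^{-+},1^{--}$, as expected if the excitation is chromomagnetic~\cite{Dudek2011}. Dudek and Edwards~\cite{DE} found that the lightest hybrid baryons fill a $[\mathbf{70},1^+]$, which they interpreted as three color-octet quarks in an $S$-wave coupled to the same excitation. In both sectors the hybrids lie roughly 1.3 GeV above the ground state. The calculation has since been extended to strange and charmed baryons~\cite{Edwards2013,Padmanath} and to pion masses down to 278 MeV~\cite{Khan}. The connection between the two sectors is still inferred from quantum numbers and from the approximate equality of two mass differences~\cite{Dudek2026}.

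Models do not settle the matter. The bag model gives a $[\mathbf{70},1^+]$~\cite{Barnes}, while the flux-tube model gives a different set of states~\cite{Capstick}. Recent constituent models, for both heavy and light quarks, bind a gluon to a compact color-octet cluster of three quarks~\cite{Cimino,Viseur}.

The closest earlier analytic work is that of Chow, Pirjol and Yan~\cite{CPY}, who considered heavy quarks and a large number of colors $N$. They placed all the quarks in one Hartree orbital and took the resulting compact states to be the lightest hybrids. They also described a second family, with one quark in a different orbital, and noted that it resembles a hybrid meson.

In this paper we study heavy quarks of equal mass without assuming a spatial wavefunction. We find hybrids in which one quark is held away from a core formed by the others, and whose Hamiltonian is that of a hybrid meson. The equivalence of a small diquark to an antiquark is due to Savage and Wise~\cite{SW}. It normally requires the third quark to be lighter, and it fails for the conventional equal-mass ground state. We show that in a hybrid the color forces supply the required separation. We then prove that these states lie below the symmetric ones for every $N$, and show that they are the lightest hybrids at large $N$.

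Our results hold in the limit $m\to\infty$. They do not improve the numerical masses of light hybrid baryons, and the ordering of states for $N=3$ is only partly settled. As in \cite{DE}, we neglect hadronic decays.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heavy-Quark Color States \& their interpretation}\label{sec:color}

When $m\alpha_s^2\gg\Lambda\equiv\Lambda_{\rm QCD}$, quarks at separations small compared with $1/\Lambda$ are described at leading order by~\cite{BPSV,BVR}
\begin{equation}
H=\sum_{i=1}^N\frac{\vec p_i^{\;2}}{2m}+\frac{\alpha_s}{2}\sum_{i<j}\frac{P_{ij}-1/N}{r_{ij}}, \label{H}
\end{equation}
where $P_{ij}$ exchanges two colors. Long-wavelength gluons couple at this order only to the total color. A singlet is a conventional baryon. An adjoint state binds a gluonic excitation with energy of order $\Lambda$, the lightest having $J^{PC}=1^{+-}$~\cite{Foster}, and is a hybrid baryon. The ordering of hybrids on the scale $m\alpha_s^2$ is therefore decided by the adjoint spectrum of (\ref{H}). Center-of-mass motion is removed throughout.

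\subsection{``Conventional'' color-singlet quarks}

In a totally antisymmetric color state each pair feels the potential $-\kappa/r$, with $\kappa=\alpha_s(N+1)/2N$. Let $E_n<0$ be the ground-state energy of $n$ quarks with this interaction. The baryon has $n=N$. We call the state with $n=N-1$ the \emph{core}. It has the color of an antiquark and is symmetric in spin and flavor.

We will need the Hall--Post inequality~\cite{HP} relating the two. The internal kinetic energy of $n$ quarks is $\sum_{i<j}(\vec p_i-\vec p_j)^2/2mn$. If $T^{(k)}$ and $V^{(k)}$ are the internal kinetic and potential energies with quark $k$ omitted, then in the singlet
\begin{equation*}
H=\sum_{k=1}^N\left[\frac{N-1}{N(N-2)}\,T^{(k)}+\frac{1}{N-2}\,V^{(k)}\right].
\end{equation*}
By Coulomb scaling, $aT^{(k)}+bV^{(k)}\geq(b^2/a)E_{N-1}$, so
\begin{equation}
E_N\geq\frac{N^2}{(N-1)(N-2)}\,E_{N-1}. \label{HPeq}
\end{equation}
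For $N=3$ the core is a diquark with $E_2=-m\kappa^2/4$. The standard trial function $e^{-\gamma(r_{12}+r_{13}+r_{23})}$ has energy $\frac{30}{7}(\gamma^2/m-\kappa\gamma)$, and hence
\begin{equation}
-\tfrac98\,m\kappa^2\leq E_3\leq-\tfrac{15}{14}\,m\kappa^2. \label{E3}
\end{equation}

\subsection{``Hybrid'' color-adjoint quarks}

The $N-1$ copies of the adjoint representation are spanned by the tensors~\cite{CPY}
\begin{equation*}
c_i=\epsilon_{a_1\ldots b\ldots a_N}\,(t^A)_{a_ib},\qquad \sum_i c_i=0,
\end{equation*}
where $b$ occupies the $i$th position. Their overlaps are proportional to $N\delta_{ij}-1$. They obey $P_{ij}c_i=-c_j$, and $P_{ij}c_k=-c_k$ for $k\neq i,j$.

Any adjoint state can thus be written uniquely as $\sum_ic_i\psi_i$ with $\sum_i\psi_i=0$, and its squared norm is proportional to $\sum_i\|\psi_i\|^2$. Let $\mathcal P_{ij}$ exchange position, spin and flavor. Fermi statistics requires that $\psi\equiv\psi_1$ be symmetric in quarks $2,\ldots,N$ and that $\psi_j=\mathcal P_{1j}\psi$. Taking the inner product of $\sum_i\psi_i=0$ with $\psi$ gives
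\begin{equation}
\langle\mathcal P_{12}\rangle_\psi=-\frac{1}{N-1}. \label{constraint}
\end{equation}
Reading off the coefficient of $c_1$, we find that (\ref{H}) acts on $\psi$ as
\begin{equation}
H=H_{2\ldots N}+\frac{\vec p_1^{\;2}}{2m}-\frac{\alpha_s}{2}\sum_{j=2}^N\frac{\mathcal P_{1j}+1/N}{r_{1j}}, \label{Hadj}
\end{equation}
where $H_{2\ldots N}\geq E_{N-1}$ is the Hamiltonian of the core. No approximation has been made in passing from (\ref{H}) to (\ref{Hadj}).

A quark at a large distance $r$ from the core feels the potential
\begin{equation}
\tfrac12(C_A-2C_F)\frac{\alpha_s}{r}=+\frac{\alpha_s}{2Nr}, \label{tail}
\end{equation}
the same repulsion as in an adjoint quark-antiquark pair. The adjoint spectrum therefore contains a continuum of core-plus-quark states which starts at $E_{N-1}$.

\subsection{Quarks in a common $S$-wave}

Suppose that the spatial wavefunction is totally symmetric. All pairs then have the same $\langle1/r\rangle$, and $\mathcal P_{1j}$ acts only on spin and flavor. Since $\sum_j\mathcal P_{1j}\psi=-\psi$, the potential energy in (\ref{Hadj}) is
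\begin{equation*}
\left[-\kappa\binom{N-1}{2}+\frac{\alpha_s}{2N}\right]\left\langle\frac1r\right\rangle .
\end{equation*}
This is $\rho$ times its value in the singlet, where
\begin{equation*}
0<\rho=\frac{N-2}{N}-\frac{2}{N(N^2-1)}<\frac{N-2}{N}.
\end{equation*}
The average force is attractive, as observed in \cite{CPY,Cimino}. However, scaling and (\ref{HPeq}) show that the energy of any such state obeys
\begin{equation}
E_{\rm sym}\geq\rho^2E_N>E_{N-1}+\frac{|E_{N-1}|}{N-1}. \label{sym}
\end{equation}
For $N=3$, where $\rho=\frac14$, we obtain $E_{\rm sym}\geq\frac{9}{32}E_2$, at least $\frac{23}{288}m\alpha_s^2$ above $E_2$.

Thus \emph{for every $N\geq3$, all spatially symmetric adjoint states lie above the core-plus-quark threshold by an amount of order $m\alpha_s^2$}. Gluonic energies of order $\Lambda$ cannot compensate for this, so these states are not the lightest heavy hybrids.

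%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hybrid Baryon Spectrum}\label{sec:spectrum}

Confinement turns the core-plus-quark continuum into discrete levels. We first find these levels, taking $m\to\infty$ at fixed $N$, and then ask whether anything lies below them. Powers of $\ln m$ are not shown in error estimates.

\subsection{Baryon levels from meson levels}

The core has radius $a_0\sim1/m\alpha_s$ and orbital excitation energies of order $m\alpha_s^2$. In slowly varying fields it is a point particle of mass $M_c$ and spin $\vec S_c$, with
\begin{equation}
H_c=M_c+gA^0-\frac{\vec D^2}{2M_c}-\frac{g\,\vec S_c\cdot\vec B}{M_c}+O(m^{-2}), \label{Hc}
\end{equation}
where the fields are in the antifundamental representation $\bar T^A$. Gauge and Galilean invariance fix the spin-independent terms. To obtain the magnetic term, note that between antisymmetric color states each quark generator $T_j^A$ equals $\bar T^A/(N-1)$. Hence
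\begin{equation*}
\frac1m\sum_j\vec s_j\,T_j^A\;\to\;\frac{\vec S_c\,\bar T^A}{(N-1)m},
\end{equation*}
and $M_c=(N-1)m$ up to a relative correction of order $\alpha_s^2$. Parity forbids a chromoelectric dipole moment. The radius of the core and its virtual excitations enter with at least two powers of $1/m$. Equation (\ref{Hc}) is the Hamiltonian of a heavy antiquark, apart from the value of the spin.

We can therefore use the Born--Oppenheimer description of hybrid mesons~\cite{Berwein,Oncala,Spin}. The $1^{+-}$ excitation gives rise to the static levels $\Pi_u$ and $\Sigma_u^-$~\cite{JKM}. In this three-dimensional space, two sources with masses $m_{1,2}$, spins $\vec S_{1,2}$ and reduced mass $\mu$ have, through order $1/m$,
\begin{align}
H_{\rm BO}={}&m_1+m_2+\frac{\vec p^{\;2}}{2\mu}+V^{(0)}+\frac{V^{(1)}}{\mu}\nonumber\\
&+\vec{\mathcal B}\cdot\bigg(\frac{\vec S_1}{m_1}+\frac{\vec S_2}{m_2}\bigg). \label{BO}
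\end{align}
The matrices $V^{(0)}$, $V^{(1)}$ and $\vec{\mathcal B}$ are nonperturbative, but they are properties of static sources and are common to mesons and baryons.\footnote{The chromomagnetic matching coefficient is absorbed in $\vec{\mathcal B}$. Its differences between the sources considered here are of relative order $\alpha_s$.} The terms in $1/m_1$ and $1/m_2$ have equal coefficients because $CP$ exchanges the two sources and takes the same value on $\Pi_u$ and $\Sigma_u^-$.

It remains to check that the quark stays outside the core. At short distances~\cite{BPSV},
\begin{equation*}
V^{(0)}={\rm const}+\frac{\alpha_s}{2Nr}+O(\Lambda^3r^2),
\end{equation*}
which contains the repulsion (\ref{tail}) and does not depend on $m$. The inner turning point $r_0$ of a low-lying level therefore tends to a nonzero constant as $m\to\infty$, while $a_0\to0$. The probability of reaching the core is suppressed by the barrier factor
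\begin{equation*}
\exp\left[-2\int_{a_0}^{r_0}\!dr\,\sqrt{2\mu\,(V^{(0)}-E)}\right],
\end{equation*}
whose exponent grows as $\sqrt m$. Contact interactions and quark exchange thus vanish faster than any power of $1/m$. In particular, antisymmetrization places no restriction on the spin or flavor of the outer quark.

This is our first main result: \emph{the single Hamiltonian (\ref{BO}) describes hybrid baryons, with $(m_1,m_2)=(m,M_c)$, and hybrid mesons, with $m_1=m_2=m'$.} The spin-independent spectra coincide if we choose
\begin{equation*}
m'=\frac{2mM_c}{m+M_c}\simeq\frac{2(N-1)}{N}\,m .
\end{equation*}
Let $\omega_n$ be the common levels, and let $\vec L$ be the sum of the orbital and gluonic angular momenta. To first order in the spin coupling, the Wigner--Eckart theorem replaces $\vec{\mathcal B}$ by $b_n\vec L$, so that
\begin{align}
M_{\rm baryon}&=m+M_c+\omega_n+b_n\,\vec L\cdot\bigg(\frac{\vec s}{m}+\frac{\vec S_c}{M_c}\bigg),\nonumber\\
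M_{\rm meson}&=2m'+\omega_n+\frac{b_n}{m'}\,\vec L\cdot\vec S_{q\bar q}, \label{masses}
\end{align}
with the same $\omega_n$ and $b_n$ in both lines. These formulae omit the mixing of different multiplets by $\vec{\mathcal B}$, which is retained in (\ref{BO}).

\subsection{$\mathbf 1_F,\,\mathbf 8_F,\,\mathbf{10}_F$ with three colors}

With three colors and three flavors the core is a $\mathbf{21}$ of $SU(6)$, and $\mathbf{21}\otimes\mathbf 6=\mathbf{70}\oplus\mathbf{56}$. Its intrinsic parity is opposite to that of an antiquark. Each hybrid meson multiplet therefore gives a $\mathbf{70}$ and a $\mathbf{56}$ with the same $L$ and the opposite parity. The four low-lying multiplets of \cite{Berwein} map as follows:
\begin{align*}
1^{--},\,(0,1,2)^{-+}&\;\to\;[\mathbf{70}\oplus\mathbf{56},1^+],\\
1^{++},\,(0,1,2)^{+-}&\;\to\;[\mathbf{70}\oplus\mathbf{56},1^-],\\
0^{++},\,1^{+-}&\;\to\;[\mathbf{70}\oplus\mathbf{56},0^-],\\
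2^{++},\,(1,2,3)^{+-}&\;\to\;[\mathbf{70}\oplus\mathbf{56},2^-].
\end{align*}
The first is the lightest meson multiplet. The second is its parity partner, and the two become degenerate as $m\to\infty$.

The first line contains all the hybrid states identified in \cite{DE}. Its $\mathbf{56}$ adds flavor octets with $J^P=\frac12^+,\frac32^+$ and decuplets with $J^P=\frac12^+,\frac32^+,\frac52^+$. The basis of \cite{DE} has no non-relativistic hybrid operator for this multiplet, because the symmetric two-derivative candidate vanishes by $\sum_ic_i=0$. The operator $\epsilon_{abc}(B_k\vec D^2q)_aq_bq_c$, symmetrized in spin and flavor, does not vanish.

For $N=3$ the spin term of the $1^+$ level in (\ref{masses}) is
\begin{equation}
A\,\vec L\cdot\big(\vec s+\tfrac12\vec S_c\big),\qquad A=\tfrac49\big[M_{2^{-+}}-M_{0^{-+}}\big], \label{A}
\end{equation}
where the meson masses are taken at $m'\simeq\frac43m$. For $S_c=0$ the operator multiplying $A$ is $\vec L\cdot\vec s$, with eigenvalues $-1$ and $\frac12$.

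For $S_c=1$ we write it as $\frac12\vec L\cdot(\vec S+\vec s)$, with $\vec S=\vec s+\vec S_c$, and use the basis $S=\frac12,\frac32$. The diagonal elements follow from the projections $\vec s\to-\frac13\vec S$ and $\vec s\to\frac13\vec S$ respectively. The off-diagonal elements are fixed, up to a phase, by the eigenvalues of $\vec L\cdot\vec s$. For $J=\frac12$ and $J=\frac32$ this gives
\begin{equation*}
\frac16\begin{pmatrix}-2&\sqrt2\\ \sqrt2&-10\end{pmatrix},\qquad
\frac16\begin{pmatrix}1&\sqrt5\\ \sqrt5&-4\end{pmatrix},
\end{equation*}
and for $J=\frac52$ the value is $1$. Table \ref{fine} lists the eigenvalues.

\begin{table}
\begin{tabular}{c|c|ccc}
$S_c$ & flavor & $\frac12^+$ & $\frac32^+$ & $\frac52^+$\\[2pt]
\hline
$0$ & $\mathbf 1_F,\mathbf 8_F$ & $-1$ & $\frac12$ & \\[2pt]
$1$ & $\mathbf 8_F,\mathbf{10}_F$ & $-1\pm\frac{1}{\sqrt2}$ & $\frac{-1\pm\sqrt5}{4}$ & $1$
\end{tabular}
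\caption{First-order fine structure of the $L^P=1^+$ hybrid baryons, in units of the mesonic quantity $A$ of equation (\ref{A}). The rows are displaced from each other by the hyperfine splitting of the core, which is part of $M_c$ and which mixes the $\mathbf{70}$ with the $\mathbf{56}$.\label{fine}}
\end{table}

\subsection{The lightest states at large $N$}

Equation (\ref{sym}) leaves open whether the exchange term in (\ref{Hadj}) binds a state of lower spatial symmetry below $E_{N-1}$. Our second main result is that \emph{at leading order in $1/N$ it does not}. We hold $\lambda=N\alpha_s/2$ fixed and use units $m=\lambda=1$.

The core energy is of order $N$, while the rest of (\ref{Hadj}) is of order one. In a state near or below threshold the core quarks therefore occupy, at leading order, a single Hartree orbital $\phi\,\xi$~\cite{Witten}. Here $\xi$ is a spin-flavor spinor and $\phi$ is the normalized minimizer of
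\begin{equation*}
F=\frac12\int\!|\nabla\phi|^2-\frac12\int\! U\phi^2,\qquad U(x)=\int\! d^3y\,\frac{\phi(y)^2}{|x-y|}.
\end{equation*}
Lieb~\cite{Lieb} proved that the minimizer exists, is unique up to translation and phase, and can be taken positive, radial and decreasing. It obeys
\begin{equation}
\big(-\tfrac12\nabla^2-U\big)\phi=\epsilon\,\phi, \label{hartree}
\end{equation}
and the virial theorem gives $\epsilon=3F_{\min}$. The best Gaussian has $F=-1/6\pi$, so
\begin{equation}
\epsilon\leq-\frac{1}{2\pi}. \label{gauss}
\end{equation}
The known value is $\epsilon\simeq-0.163$~\cite{MPT,CKN}, but the proof below uses only (\ref{gauss}).

Averaged over the core orbital, $\mathcal P_{12}$ becomes the projector onto $\phi\,\xi$. Equation (\ref{constraint}) then says that the outer quark is orthogonal to $\phi\,\xi$. Since $H_{2\ldots N}\geq E_{N-1}$, the energy above threshold is at least that of the outer quark, for which (\ref{Hadj}) gives two channels.

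If its spinor is orthogonal to $\xi$, the exchange term drops out and the quark is free. This is the mixed-symmetry representation, the analogue of the $\mathbf{70}$, and it has no bound state. The compact state of \cite{CPY} is the wave packet $\phi$ in this channel. It lies $|\epsilon|/3$ above threshold, in agreement with (\ref{sym}), and is not stationary.

If the spinor is $\xi$, we have the analogue of the $\mathbf{56}$, with Hamiltonian
\begin{equation*}
h=-\tfrac12\nabla^2-K,\qquad K(x,y)=\frac{\phi(x)\phi(y)}{|x-y|}.
\end{equation*}
Because $K\phi=U\phi$, we have $h\phi=\epsilon\phi$. This bound state is the conventional baryon, which the orthogonality condition excludes. We must show that $h$ has no second negative eigenvalue.

Define $\sigma=\sqrt{8\pi}\,\phi$, $G=(-\nabla^2)^{-1}$, and the positive compact operator $X=G^{1/2}\sigma G^{1/2}$. Then $2K=\sigma G\sigma$, and
\begin{align*}
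G^{1/2}\,(2h)\,G^{1/2}&=1-X^2,\\
G^{1/2}\,(-\nabla^2-\sigma)\,G^{1/2}&=1-X.
\end{align*}
The nonlocal operator $h$ and the local operator $-\nabla^2-\sigma$ therefore have equally many negative eigenvalues in each partial wave, namely the number of eigenvalues of $X$ above one.

Consider first the $S$-wave. With $w=2(U+\epsilon)$, equation (\ref{hartree}) and the Poisson equation take the Schr\"odinger--Newton form~\cite{MPT}
\begin{equation}
-\nabla^2\sigma=w\sigma,\qquad-\nabla^2w=\sigma^2. \label{SN}
\end{equation}
Adding them gives
\begin{equation*}
(-\nabla^2-\sigma)(\sigma+w)=0,
\end{equation*}
so $\sigma+w$ is the regular zero-energy solution. Both terms decrease with $r$, and $w$ does so strictly, so this solution has at most one node. By Sturm's oscillation theorem there is at most one $S$-wave bound state. For $h$ it is $\phi$.

For $\ell\geq1$ the radial kernel of $G$ is $r_<^{\ell+1}r_>^{-\ell}/(2\ell+1)$. Setting $r=e^t$ and $f=r^2\sigma$, we have
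\begin{align}
{\rm tr}\,X_\ell^2&=\frac{1}{(2\ell+1)^2}\int\! dt\,dt'\,f(t)f(t')\,e^{-(2\ell+1)|t-t'|}\nonumber\\
&\leq\frac{2}{(2\ell+1)^3}\int\! dt\,f^2=\frac{4\,\langle r\rangle_\phi}{(2\ell+1)^3}, \label{HS}
\end{align}
where we used $2f(t)f(t')\leq f(t)^2+f(t')^2$. To bound the radius, note that (\ref{hartree}) implies the dipole sum rule
\begin{equation*}
\big\langle z\phi\big|-\tfrac12\nabla^2-U-\epsilon\big|z\phi\big\rangle=\tfrac12 .
\end{equation*}
The function $z\phi$ is a $P$-wave. Since $U\leq1/r$, comparison with hydrogen gives $-\frac12\nabla^2-U\geq-\frac18$ on $P$-waves. Using (\ref{gauss}),
\begin{equation*}
\Big(\frac{1}{2\pi}-\frac18\Big)\frac{\langle r^2\rangle_\phi}{3}\leq\frac12,
\qquad\langle r^2\rangle_\phi\leq\frac{12\pi}{4-\pi}<44 .
\end{equation*}
Equation (\ref{HS}) now gives ${\rm tr}\,X_\ell^2<4\sqrt{44}/27<1$, so no partial wave with $\ell\geq1$ binds. This completes the proof, and the levels (\ref{masses}) are the lightest hybrid baryons at large $N$.

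The same equations give the scattering length. From (\ref{SN}), $G(\sigma w)=\sigma$, and so $2hw=\sigma^2-\sigma G\sigma w=0$. At large distances $w\propto1-1/(|\epsilon|r)$. Restoring units, the symmetric channel has
\begin{equation*}
a=\frac{1}{|\epsilon|\,m\lambda}\simeq\frac{6.1}{m\lambda},
\end{equation*}
while the mixed channel has $a=0$. Neither is on the verge of binding. By the standard level-shift formula~\cite{Deser}, exchange raises the symmetric representation above the mixed one by
\begin{equation*}
\delta M_n=\frac{2\pi a}{m}\,|\Psi_n(0)|^2\geq0,
\end{equation*}
where $\Psi_n$ is the spin-independent eigenfunction of (\ref{BO}). The barrier makes this shift very small. Its sign favors the $\mathbf{70}$, the multiplet found on the lattice.

\subsection{Quark mass dependence}

In \cite{DE} the two sectors were compared through the gaps $\Delta_B$ and $\Delta_M$ between the lightest hybrids and the conventional ground states. For heavy quarks both gaps are dominated by the loss of Coulomb binding. At leading order,
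\begin{equation*}
\Delta_M=\tfrac14m(C_F\alpha_s)^2,\qquad\Delta_B=E_{\rm adj}-E_N,
\end{equation*}
where $E_{\rm adj}$ is the bottom of the adjoint spectrum of (\ref{H}). At large $N$ we found $E_{\rm adj}=E_{N-1}$, with the conventional baryon bound by $|\epsilon|m\lambda^2$ relative to this threshold. At equal quark mass, therefore,
\begin{equation}
\Delta_B/\Delta_M\to4|\epsilon|\simeq0.65. \label{ratioN}
\end{equation}

For $N=3$ we have $E_{\rm adj}\leq E_2$, and we can also bound it from below. Let $\Pi_k$ project the pair not containing quark $k$ onto the color $\bar{\mathbf 3}$. In the two-dimensional space of octets these are projectors onto the $c_k$, which lie at angles $\theta_k=2\pi k/3$, so $\sum_k\Pi_k=\frac32$.

The relative momenta $\vec q_k=\frac12(\vec p_i-\vec p_j)$, with $ijk$ cyclic, sum to zero. Each Cartesian component can thus be written $q_k=q\cos(\varphi-\theta_k)$, and it contributes $q^2/m$ to the kinetic energy $T$. For a unit color vector at angle $\theta$,
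\begin{align*}
\sum_k\langle\Pi_k\rangle\,q_k^2&=q^2\sum_k\cos^2(\theta-\theta_k)\cos^2(\varphi-\theta_k)\\
&=q^2\left[\tfrac34+\tfrac38\cos2(\theta-\varphi)\right]\leq\tfrac98\,q^2 .
\end{align*}
The matrices are real, so this proves $T\geq\frac{8}{9m}\sum_k\Pi_k\vec q_k^{\;2}$. Dropping the repulsion in the color $\mathbf 6$, we obtain
\begin{equation}
H\geq\sum_k\Pi_k\bigg(\frac{8\,\vec q_k^{\;2}}{9m}-\frac{\kappa}{r_{ij}}\bigg)\geq\frac32\cdot\frac98\,E_2=-\frac{27}{64}\,m\kappa^2. \label{lower}
\end{equation}
For three colors $\Delta_M=m\kappa^2$. Combining the bounds on $E_{\rm adj}$ with (\ref{E3}) gives
\begin{equation}
0.649<\tfrac{15}{14}-\tfrac{27}{64}\leq\Delta_B/\Delta_M\leq\tfrac98-\tfrac14=0.875. \label{ratio3}
\end{equation}
This holds whether or not a state exists below $E_2$. The near equality of the two gaps seen with light quarks therefore cannot persist as $m\to\infty$. The common energy is the one measured from the two-source threshold, as in (\ref{masses}).

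%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{sec:conc}

Dudek and Edwards proposed that hybrid mesons and baryons share one bound-state construction. For heavy quarks of equal mass we have derived this in a stronger form. The same Hamiltonian governs both through order $1/m$, so the correspondence holds level by level. It produces the $[\mathbf{70},1^+]$ and requires a $[\mathbf{56},1^+]$ beside it. It also fixes, in terms of meson data, two things that \cite{DE} left open: the negative parity multiplets and the fine structure.

The reason for the correspondence differs from the usual picture. For every $N$ it costs less energy to separate one heavy quark from the rest than to keep them all in a common $S$-wave. The gluonic field then sees the same two sources as it does in a meson.

We have shown that these states are the lightest hybrids only at leading order in $1/N$. For three colors, a state without full spatial symmetry could lie between $\frac{27}{16}E_2$ and $E_2$. It would leave the tower (\ref{masses}) and the bounds (\ref{sym}) and (\ref{ratio3}) intact. We also do not claim that charm or bottom quarks are heavy enough for the limit to be accurate. This could be tested by a lattice calculation at increasing quark mass, with an operator for the $[\mathbf{56},1^+]$ added to the basis, comparing baryons at mass $m$ with mesons at mass $\frac43m$.

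\end{document}
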